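\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Scaling limits of random plane maps\\ with prescribed large vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider plane maps sampled uniformly at random with prescribed even vertex degrees, that is, the duals of bipartite maps with prescribed face degrees, and we give their edges independent exponential lengths. We prove that all the mutual distances between the large vertices converge jointly in distribution, without extraction of a subsequence, as soon as the normalised degrees converge. The scale is explicit and the limit only depends on the limiting degrees. No self-similarity, moment or regularity assumption is made. The proof rests on an exact formula for the Green function of the peeling process in terms of the spine of a random forest, and on a coarse-graining flow which nearly preserves the ratios of distances and leads any degree sequence to a dense regime.
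\end{abstract}

\tableofcontents

\section{Introduction}

A plane map is a finite connected multigraph drawn on the sphere, considered up to deformation. Le~Gall~\cite{LG13} and Miermont~\cite{Mie13} proved that large uniform quadrangulations converge towards the Brownian sphere, and much work has since been devoted to describing the other geometries which random maps can produce. Marzouk~\cite{Mar19,Mar22} proposed to do this by prescribing all the face degrees; see also~\cite{BR22}. In the presence of macroscopic faces he proved that the distances to one random point converge, with a limit which depends on a sequence $\bt$ of normalised degrees. As he points out, the missing step is to identify the \emph{joint} law of the distances between several points. For the stable Boltzmann maps of~\cite{LGM11}, this step was achieved by Curien, Miermont, \& Riera~\cite{CMR25}.

The same maps carry a second geometry, in which one walks from face to face. Large faces then become large vertices of the dual map, which act as hubs. This geometry is much less understood, since no bijection with labelled trees is known to encode it. It is usually studied with independent exponential edge lengths, because balls then grow as a Markov process~\cite{AB16,BC17}. For triangulations, Curien \& Le~Gall~\cite{CLG19} showed that this distance is asymptotically proportional to the primal one. For stable maps, the distances to one point are described in~\cite{BC17,BBCK18,BCM18}, where a dense, a critical, and a dilute phase appear. Closest to our work, Kammerer~\cite{Kam24} obtained in the stable case the scaling limit of the tree of geodesics towards one point, and he conjectured the joint convergence of all the distances between large vertices. A metric on $\mathrm{CLE}_4$ which is expected to be related to the critical phase was recently characterised in~\cite{KKMT26}.

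In this paper we prove the joint convergence for \emph{every} degree sequence in the framework of~\cite{Mar22}. Let us describe the method before stating the results.

\subsection{A coarse-graining flow}

The uniqueness proofs in~\cite{LG13,Mie13,CMR25} approximate a geodesic by pieces of geodesics towards a root, and they rely on scale invariance. An arbitrary degree sequence may look different at every scale, and we follow another route.

Let us grow balls around many vertices simultaneously and contract them. The result is again a uniform map with exponential lengths, given its degrees. The distance between two fixed vertices decreases at a speed which is twice the number of growing vertices on their geodesic. We show that this number is nearly proportional to the distance itself, with a factor which does not depend on the pair. The flow thus multiplies the whole matrix of distances by a known scalar. On the other hand, the sum of the normalised degrees to the power $3/2$ decreases exponentially fast along the flow. We therefore reach a \emph{dense} regime, in which geodesics essentially use finitely many edges, and where uniqueness can be checked directly.

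For this to be useful, the evolution of the degrees must have a limit which only depends on $\bt$. With prescribed degrees, the peeling process is no longer a conditioned random walk. We show that its Green function is nevertheless given exactly by the ancestral line of a random node in a plane forest with the same degrees.

\subsection{Random maps with prescribed vertex degrees}

For every $n$, let $\ell_{n,1}\ge\ell_{n,2}\ge\dots$ be finitely many positive integers with sum $n$. Let $G^n$ be a uniform random rooted plane map with labelled vertices, in which vertex $j$ has degree $2\ell_{n,j}$. It has $n$ edges, and it is the dual of the map studied in~\cite{Mar22}. Give the edges independent exponential lengths with mean $1$ and let $d_n$ be the resulting shortest path distance. Our only assumption is that of~\cite{Mar22}:
\begin{equation}\label{eq:hyp}
\sigma_n^2=\sum_j\ell_{n,j}(\ell_{n,j}-1)\longrightarrow\infty
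\qquad\text{and}\qquad
\sigma_n^{-1}\ell_{n,j}\longrightarrow\theta_j\quad\text{for every }j\ge1.
\end{equation}
Let us write $\bt=(\theta_j)_{j\ge1}$, $\theta_0^2=1-\sum_{j\ge1}\theta_j^2$, and
\[D_n=\frac{\sqrt\pi\,\sigma_n^{3/2}}{n}\,d_n.\]

\begin{thmA}\label{thm:main}
Under~\eqref{eq:hyp}, the convergence in distribution
\[\big(D_n(i,j)\big)_{i,j\,:\,\theta_i\theta_j>0}\longrightarrow\big(D^{\bt}(i,j)\big)_{i,j\,:\,\theta_i\theta_j>0}\]
holds for the product topology. The limit is a random distance on $\{j\ge1:\theta_j>0\}$ whose law only depends on $\bt$.
\end{thmA}

The mean of the limit is explicit. Fix $a\ne b$ with $\theta_a\theta_b>0$. For $j\notin\{a,b\}$, let $t_j<t_j'$ be the first two points of a Poisson process with rate $\theta_j$. Let $t'_0$ satisfy $\P(t_0'>t)=\exp(-(\theta_a+\theta_b)t-\theta_0^2t^2/2)$ and let $U_0,U_1,\dots$ be uniform on $[0,1]$, all these objects being independent. Set $T_*=\inf_{j\ge0}t'_j$ and
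\begin{equation}\label{eq:pstar}
p^*=\theta_a(1-U_0^2)+\frac23\theta_0^2T_*+\sum_{j\notin\{a,b\}}\theta_j(1-U_j^2)\ind{t_j<T_*}.
\end{equation}

\begin{thmA}\label{thm:mean}
We have $\E[D^{\bt}(a,b)]=\E\big[(p^*)^{-1/2}(p^*+\theta_b)^{-1}\big]$.
\end{thmA}

This is the limit of an identity which holds for every finite degree sequence, see Proposition~\ref{prop:green}. The behaviour of vertices with a small degree is not governed by~\eqref{eq:hyp} alone, and we include them under a simple extra condition.

\begin{thmA}\label{thm:small}
Suppose that~\eqref{eq:hyp} holds with $\theta_1>0$, and that for some $c>0$ and $\beta<1/2$,
\begin{equation}\label{eq:dilute}
\sum_j\ell_{n,j}\min\{\ell_{n,j}-1,x\sigma_n\}\ge c\,\sigma_n^2x^\beta\qquad\text{for all }n\text{ and }x\in[\sigma_n^{-1},1].
\end{equation}
Then the convergence in Theorem~\ref{thm:main} holds jointly with that of the distances involving any finite number of further distinct labels, chosen independently of the map and with degree $o(\sigma_n)$. The law of the limit again only depends on $\bt$. This applies in particular to uniform random vertices.
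\end{thmA}

By conditioning, these results extend to random degree sequences which satisfy the assumptions in distribution. Theorem~\ref{thm:main} thus covers the duals of the size-conditioned stable Boltzmann maps discussed in~\cite[Section~8]{Mar22}, in all three phases.

Let us be clear about the scope. We only treat exponential lengths and even degrees, and we say nothing about the primal graph distance. We prove the convergence of finite-dimensional marginals; the limits are not expected to be compact in general~\cite{Kam24}. Finally $D^{\bt}$ is defined as a limit, and we do not identify it in the stable case with the candidate of~\cite{Kam24}.

\subsection{Plan of the paper}

Section~\ref{sec:growth} introduces the growth of balls and computes its rates. In Section~\ref{sec:green} we establish the spinal formula and deduce invariance principles for the degrees. Section~\ref{sec:lln} counts the vertices along a geodesic. Theorem~\ref{thm:main} is proved in the dense case in Section~\ref{sec:dense}. In Section~\ref{sec:general} we study the flow and prove the three theorems.

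\section{Growing balls in a uniform map}\label{sec:growth}

\subsection{Maps and forests}

From now on, the vertices of a map are labelled, have even degree, and each carries a distinguished half-edge; this does not affect the law of the distances. The \emph{size} of a vertex is half its degree. Let
\[h(p)=4^{-p}\binom{2p}{p}\sim(\pi p)^{-1/2}\qquad\text{and}\qquad\alpha(\ell)=4^\ell\ell h(\ell).\]
By Tutte's slicing formula~\cite{Tut62}, the number of maps with sizes $(\ell_j)_{j\in I}$, which have $E=\sum\ell_j$ edges and $F=E-|I|+2$ faces, equals $(E-1)!\prod\alpha(\ell_j)/F!$.

For a set $A$ of labels, write $\ell(A)=\sum_{j\in A}\ell_j$ and $\alpha(A)=\prod_{j\in A}\alpha(\ell_j)$. A \emph{forest on $A$} is an ordered plane forest whose internal vertices are the elements of $A$, where $j$ has $\ell_j$ children. With $q$ trees it has $q+\ell(A)$ nodes, and the number of such forests is
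\[\Phi(q,A)=q\,\frac{(q+\ell(A)-1)!}{(q+\ell(A)-|A|)!},\qquad\Phi(0,A)=\ind{A=\varnothing}.\]
Cutting a forest after its first $q$ trees shows that
\begin{equation}\label{eq:conv}
\sum_{B\subset A}\Phi(q,B)\Phi(q',A\setminus B)=\Phi(q+q',A).
\end{equation}
Let $Z(q,A)$ count the maps with vertex set $A$ plus a vertex of size $q$, with $Z(0,A)=\ind{A=\varnothing}$. Let $Z_b(q,A)$ count those which have in addition a vertex of size $b$ if $b\ge1$, or a marked face if $b=0$. With the conventions $\alpha(0)=1$ and $0/0=1$, Tutte's formula reads
\begin{equation}\label{eq:Zb}
Z_b(q,A)=\alpha(b)\,\alpha(A)\,4^qh(q)\,\frac{q}{q+b}\,\Phi(q+b,A).
\end{equation}

Vertices of degree two play no role, as we now check.

\begin{lem}\label{lem:two}
The law of the distances divided by the total length is unchanged if one adds vertices of size $1$ to the degree sequence.
\end{lem}

\begin{proof}
A uniform map with these extra vertices is obtained by inserting them one at a time on a uniform random edge. The normalised lengths are uniform on the simplex. Cutting such a metric graph at a point chosen according to the length selects each edge with the same probability and, given this edge, produces again uniform lengths.
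\end{proof}

Since the total length is equivalent to the number of edges, we may add or remove such vertices freely in our theorems.

\subsection{The growth process}

Consider a uniform map with independent exponential lengths. Declare some vertices \emph{active} and choose a \emph{target}, which is either another vertex, with size $b\ge1$, or a uniform random face, in which case $b=0$. Every half-edge at an active vertex is eroded at unit speed, and an edge is contracted when its length vanishes. There are two kinds of steps.
\begin{itemize}
\item A \emph{merge}: the edge joins an active vertex of size $p$ to another vertex $j$. They become a single vertex of size $p+\ell_j-1$, which is active unless otherwise stated.
\item A \emph{pinch}: the edge is a loop. The map splits into two \emph{pieces}, each with a copy of the active vertex, with sizes $q$ and $p'=p-1-q$. We keep the piece which contains the target, where the size is $p'$. The set $B$ of the other vertices of the second piece is \emph{lost}.
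\end{itemize}
If both halves of the edge are active, we attribute the step to one of them at random. With a single active vertex $a$, we have contracted at time $t$ the ball of radius $t$ around $a$, and we stop when the target is reached. This is the uniform peeling of~\cite{Bud16,BC17}. The \emph{history} records the times and the nature of the steps, but not the half-edges at which they occur.

By the lack of memory, each active half-edge triggers a step at rate $1$, whatever the map. For a given half-edge and a given nature of the step, contraction is a bijection onto the possible outcomes. By induction, \emph{conditionally on the history, the pieces are independent uniform maps with independent exponential lengths, and the steps occur at independent uniform half-edges of the vertices concerned}.

Fix an active vertex of size $p$, and let $A$ denote the set of all other vertices except the target. A step at this vertex is a merge with $j\in A$, respectively a pinch with parameters $(q,B)$, with probability
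\begin{equation}\label{eq:trans}
2\ell_j\,\frac{Z_b(p+\ell_j-1,A\setminus\{j\})}{Z_b(p,A)},\qquad\text{respectively}\qquad2Z(q,B)\,\frac{Z_b(p',A\setminus B)}{Z_b(p,A)}.
\end{equation}

\subsection{Exact rates}

With $E=p+b+\ell(A)$ and $p'=p-1-q$, let us set
\[\kappa=\frac1{h(p)(E-1)}\qquad\text{and}\qquad c(q)=\kappa\,h(q)h(p')p'.\]

\begin{lem}\label{lem:rates}
The steps at this active vertex have the following rates.
\begin{enumerate}
\item It merges with $j$ at rate $r_j=\kappa(p+\ell_j-1)h(p+\ell_j-1)/h(\ell_j)$. The same formula gives the rate $r_*$ of merging with a target vertex.
\item Pinches with parameter $q$ which lose $j$ occur at rate $\rho_j(q)=c(q)\big(\frac q{q+\ell_j}+\frac q{p'+b}\big)$. The other lost vertices are then those of the first $q+\ell_j$ trees of a uniform forest on $A\setminus\{j\}$ with $p-1+b+\ell_j$ trees.
\item Weighted by the number of lost faces, pinches with parameter $q$ occur at rate $\rho_\bullet(q)=c(q)\big(1+\frac q{p'+b}\big)(E-|A|)$. Under this weighting, $B$ is given by the first $q$ trees of a uniform forest on $A$ with $p-1+b$ trees.
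\item The total rate of pinches with parameter $q$ is
\begin{equation}\label{eq:rho}
\rho(q)=\frac{c(q)}{q+1}\bigg[(p+b)\Big(1+\frac q{p'+b}\Big)+\sum_{j\in A}\frac{\ell_j(\ell_j-1)}{q+\ell_j}\bigg].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Multiply~\eqref{eq:trans} by $2p$. The first claim is Tutte's formula. For the next two, note that $Z(q,B)=Z_{\ell_j}(q,B\setminus\{j\})$ when $j\in B$, and that $Z(q,B)$ times the number of faces is $Z_0(q,B)$; then use~\eqref{eq:Zb} and~\eqref{eq:conv}. Finally the lost piece has $q+1+\sum_{j\in B}(\ell_j-1)$ faces, so $(q+1)\rho(q)=\rho_\bullet(q)-\sum_j(\ell_j-1)\rho_j(q)$. Since $E-|A|=p+b+\sum_j(\ell_j-1)$, this is~\eqref{eq:rho}.
\end{proof}

The point of~\eqref{eq:rho} is that it is additive over the vertices. Leaving aside the merge with the target, the jump measure of $p$ can thus be written as $\nu_*+\sum_{j\in A}\nu_j$. Here $\nu_j$ consists of the jump $\ell_j-1$ at rate $r_j$ and of the jumps $-(q+1)$ at the rates given by the term $j$ in~\eqref{eq:rho}, and $\nu_*$ corresponds to the first term in~\eqref{eq:rho}. Let us set
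\[\varpi=\sum_q\frac{c(q)q}{p'+b}\le\kappa\min\Big\{\frac p2,\frac{p^2}b\Big\}\qquad\text{and}\qquad R=\kappa\,\frac{p-1}2+\varpi.\]

\begin{lem}\label{lem:moments}
\begin{enumerate}
\item A vertex $j\in A$ disappears, by being merged or lost, at rate $R+\kappa\ell_j$. It is lost at rate at most $R$. Two given vertices disappear simultaneously at rate $\varpi$.
\item The first moment of $\nu_*$ is $-(p+b)R$. The first and second moments of $\nu_j$ are
\[\kappa\ell_j(\ell_j-1)\qquad\text{and}\qquad\kappa\ell_j(\ell_j-1)\Big(\frac{p-1}2+\ell_j-1\Big).\]
Consequently, apart from the merge with the target, $E$ has drift $-RE-\kappa\ell(A)$.
\item If $b\ge1$, then under $\nu_*+\sum_j\nu_j$ the drift of $1/p$ is at most $r_*(1/p+1/b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sums below run over $q+p'=p-1$. We have $\sum h(q)h(p')=1$, and
\begin{equation}\label{eq:vdm}
\sum\frac{h(q)h(p')}{q+\ell}=\frac{h(p+\ell-1)}{\ell h(\ell)},
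\end{equation}
since the left side is the partial fraction expansion of $\prod_{i=0}^{p-2}(\ell+i+\frac12)/\prod_{i=0}^{p-1}(\ell+i)$. Hence
\[\sum c(q)=\kappa\,\frac{p-1}2\qquad\text{and}\qquad\ell_j\sum\frac{c(q)}{q+\ell_j}=r_j-\kappa\ell_j.\]
The first two claims follow by substitution; for two vertices, use that a given vertex lies in each tree of a uniform forest with the same probability. For the last claim, a pinch increases $1/p$ by $(q+1)/(pp')$. By~\eqref{eq:vdm}, the negative jumps of $\nu_j$ thus contribute at most $r_j(\ell_j-1)/(p(p+\ell_j-1))$, which is cancelled by its positive jump. By~\eqref{eq:vdm} with $\ell=b$, the measure $\nu_*$ contributes at most $r_*(p+b)/(pb)$.
\end{proof}

\section{A spinal formula and its consequences}\label{sec:green}

\subsection{The Green function}

Consider a single active vertex, started from $(p,A)$. Let $Gf$ denote the expected integral of $f(p_t,A_t)$ until the target is reached; for a target face, this means until $p_t=0$.

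Take an urn with $E$ tokens, of which $p+b$ are blank and $\ell_j$ have colour $j$, for each $j\in A$. Draw tokens without replacement, and stop just before the first one which is blank or has a colour already seen. Let $\Sigma$ be the set of colours drawn. It has the law of the set of ancestors of a uniform node in a uniform forest on $A$ with $p+b$ trees, in the spirit of~\cite{CP00}. Let $\pi_\ell(i)=h(i)/(2\ell h(\ell))$ for $0\le i<\ell$; this is a probability distribution with mean $(\ell-1)/3$. Sample independently $I_0$ from $\pi_p$ and $I_j$ from $\pi_{\ell_j}$, and set
\[p^*=p-I_0+\sum_{j\in\Sigma}(\ell_j-1-I_j)\qquad\text{and}\qquad P^*=p+b+\sum_{j\in\Sigma}(\ell_j-1).\]
Finally let $A^*$ be the set of internal vertices of the first $p^*+b$ trees of a uniform forest on $A\setminus\Sigma$ with $P^*$ trees.

\begin{prop}\label{prop:green}
For every $b\ge0$ and every function $f$,
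\[Gf=E\cdot\E\bigg[\frac{h(p^*)}{p^*+b}\,f(p^*,A^*)\bigg].\]
In particular, when $b\ge1$, the choice $f=1$ gives the mean distance between two vertices.
\end{prop}

The proof is a Wiener--Hopf decomposition, a tool which was applied to the peeling of Boltzmann maps by Budd~\cite{Bud16,Bud18}.

\begin{proof}
Give a merge with $j$ the weight $1/(2h(\ell_j))$, and a pinch with parameters $(q,B)$ the weight $2Z(q,B)4^{-q-1}/\alpha(B)$. These weights do not depend on the current state. By~\eqref{eq:trans} and~\eqref{eq:Zb}, the probability of a sequence of steps is the product of its weights times the ratio between the final and initial values of
\[h(p)\frac p{p+b}\Phi(p+b,A).\]
View such a sequence as a path with increments $\ell_j-1$ or $-q-1$. Call it a \emph{descent} of depth $i$ if it ends $i$ units below its starting point and strictly below all its other points; the empty path has depth $0$. When $b=0$ the process ends at $(0,\varnothing)$, so the descents of depth $i$ which use exactly the vertices of $B$ have total weight $h(i)\Phi(i,B)$.

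Now take a path which starts from $p$ and stays positive, and cut it at the first time it reaches its minimum. The first part is a descent with some depth $i_0<p$. Reverse the order of the steps of the second part and cut it at its weak ascending ladder times. Each block ends with a merge, say with $j_k$, and its other steps, once reversed, form a descent with some depth $i_k<\ell_{j_k}$. This decomposition is a bijection. Given $j_1,\dots,j_r$ and $i_0,\dots,i_r$, the path ends at $p^*=p-i_0+\sum_k(\ell_{j_k}-1-i_k)$. By~\eqref{eq:conv}, if the descents use altogether the set $B$, the total weight is
\[2ph(p)\,\pi_p(i_0)\prod_{k=1}^r\ell_{j_k}\pi_{\ell_{j_k}}(i_k)\cdot\Phi(i_0+\dots+i_r,B).\]
We multiply this by the ratio above and by the mean holding time $1/(2p^*)$. Since $i_0+\dots+i_r+p^*+b=P^*$, we obtain $h(p^*)/(p^*+b)$, times the probability of the values $i_k$, times the conditional probability of $A^*$, times
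\[(p+b)\,\frac{\Phi(P^*,A\setminus\Sigma)}{\Phi(p+b,A)}\prod_{k=1}^r\ell_{j_k}=E\cdot\frac{P^*}{E-r}\prod_{k=1}^r\frac{\ell_{j_k}}{E-k+1}.\]
The right side is $E$ times the probability that the urn produces $j_1,\dots,j_r$.
\end{proof}

\subsection{States and notation}

A \emph{discrete state} is a finite family of sizes, where $\ell_j=0$ means that the label $j$ is absent, together with two units $\sigma$ and $n$. We set
\[y_j=\ell_j/\sigma,\qquad s=\sigma^{-2}\sum_j\ell_j(\ell_j-1),\qquad e=E/n,\]
and we measure times and lengths in the unit $n/(\sqrt\pi\sigma^{3/2})$. From now on $p$, $q$, $b$, $p^*$, and $P^*$ are also divided by $\sigma$. The formulas of Lemma~\ref{lem:moments} then hold with $y_j$ in place of $\ell_j$ and $1/\sigma$ in place of $1$, and
\begin{equation}\label{eq:scaled}
e\kappa=\sqrt p+o(1),\qquad e\,r_j=\sqrt{py_j(p+y_j)}+o(1)
\end{equation}
as $\sigma\to\infty$, uniformly for bounded sizes. Without the terms $o(1)$, the two sides are always within a constant factor of each other. In Proposition~\ref{prop:green}, the factor $Eh(p^*)$ becomes a quantity which is at most $e/\sqrt{p^*}$, and is equivalent to it when $p^*$ is of order $1$. We write $D$ for the distance in these units divided by $e$, which does not depend on $n$.

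Discrete states \emph{converge} to a \emph{state} $\xi=(e,s,y)$, with $e>0$, if $\sigma\to\infty$, the three coordinates converge, the last one uniformly, and there are $o(\sigma)$ vertices of degree two. By Lemma~\ref{lem:two}, the last requirement costs nothing. It ensures that $E=O(\sigma^2)$ and that there are at least $E/3$ faces, and all our estimates are meant under this condition. We put $\theta_0^2=s-\sum y_j^2$. We may also record the presence or absence of finitely many \emph{tagged} vertices.

A random object attached to discrete states is \emph{universal} if, whenever the discrete states converge to $\xi$, it converges in distribution to a limit which only depends on $\xi$. By Skorokhod's representation theorem, a composition of universal kernels is universal. By a diagonal argument, the limit law is continuous in $\xi$.

\begin{lem}\label{lem:forest}
Take a uniform forest with $P\sigma$ trees whose offspring numbers form a convergent sequence of discrete states, and keep its first $Q\sigma$ trees. If $P$ and $Q$ converge to positive limits, then the state formed by the kept trees is universal. Moreover their proportion $e^*$ of the nodes satisfies
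\[\E[(e^*)^{-r}]\le C_r(1+P)^r(1+1/Q)^{2r}\qquad\text{for every }r\ge1,\]
where $C_r$ only depends on upper bounds on $s$ and $E/\sigma^2$.
\end{lem}

\begin{proof}
The \L ukasiewicz path of the forest is a cyclic shift of a bridge whose increments are in uniform random order. By~\cite[Proposition~6.6 and Remark~6.8]{Mar22} and the proof there, the rescaled bridge and the time of the shift converge jointly, to a limit which only depends on $P$ and on the state. This holds jointly with the positions of any given vertices in the bridge, which become independent and uniform. By Chebyshev's inequality, the contribution of the small vertices to $s$ is asymptotically spread uniformly along the path. The kept trees end at the first passage at depth $Q$, which converges for all but countably many $Q$. Since the trees are exchangeable, changing $Q$ by $\varepsilon P$ changes each coordinate by $O(\varepsilon)$ in mean, so there is no exceptional value.

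Let $x\le Q/(4P)$. By the cycle lemma, a path which first reaches depth $Q$ within $xE$ steps is at most twice as likely for the forest as for the bridge. If $Y$ is the unscaled bridge started from $0$, then $(Y_k-\E Y_k)/(1-k/E)$ is a martingale. The increments of $Y$ are at least $-1$ and have second moment $O(\sigma^2/E)$. Let us apply Doob's inequality to the exponential with parameter $-1/(\sigma\sqrt x)$, which is bounded since we may assume $xE\ge1$, and compare with sampling with replacement~\cite[Theorem~4]{Hoe63}. We obtain $\P(e^*\le x)\le C\exp(-Q/(2\sqrt x))$, and the bound follows.
\end{proof}

\begin{lem}\label{lem:urn}
Suppose that the state converges, with $e=1$ and $p+b>0$ in the limit. Then the state $(p^*,A^*)$ is universal, and the limit of $p^*$ is given by~\eqref{eq:pstar} with $(p,b,y_j)$ in place of $(\theta_a,\theta_b,\theta_j)$. For all $r,\eta>0$, the quantity
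\begin{equation}\label{eq:mom}
\E\big[(1+p^*)^r(e^*)^{-r}\ind{p^*+b\ge\eta}\big]
\end{equation}
is bounded in terms of $r$, $\eta$, an upper bound on $s$, and a lower bound on $p+b$.
\end{lem}

\begin{proof}
Draw the tokens at independent uniform times in $[0,\sigma]$. The blank tokens and those with a colour such that $y_j>\varepsilon$ converge to independent Poisson processes, and $I_j/\ell_j$ converges to $U_j^2$. Let $s_\varepsilon$ be the contribution of the other colours to $s$. The sum of $(\ell_j-1-I_j)/\sigma$ over those seen by time $t$ has mean $\frac23ts_\varepsilon+O(\varepsilon)$ and variance $O(\varepsilon)$. The same holds for the sum of $(\ell_j-1)/\sigma$ without the factor $2/3$, and these colours carry a part $O(\varepsilon)$ of $s$. The probability that none of them is seen twice by time $t$ is $\exp(-s_\varepsilon t^2/2)+O(\varepsilon)$. Letting $\varepsilon\to0$, we see that $p^*$, $P^*$, and the state $A\setminus\Sigma$ are jointly universal. The time of the first blank token has an exponential tail, so all the moments of $P^*$ are bounded. We conclude by Lemma~\ref{lem:forest}.
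\end{proof}

\subsection{Invariance principles for the growth}

Let $\cK_x$ be the set of states in which $e\ge x$ and every active size lies in $[x,1/x]$.

\begin{lem}\label{lem:tails}
Grow one vertex, started from $e=1$, $p,b\ge c_0$, and $s\le1/c_0$. Let $\Theta=\int\dd t/e_t$, the integral running until the target is reached. There is $C=C(c_0)$ such that the process leaves $\cK_x$ before this time with probability at most $Cx$, and $\E[\Theta^{3/2}]\le C$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:moments} and~\eqref{eq:scaled}, the processes $1/p_t+1/b$ and $p_t+C$, set to zero when the target is reached, are supermartingales. This bounds the probability that $p_t$ leaves $[x,1/x]$. The last value of $1/e_t$ has mean $G(r_*/e)\le C\,\E[(e^*)^{-2}]\le C$, and $e_t$ is nonincreasing. Finally $H=\int r_*\dd t$ is an exponential variable with mean $1$ and $\Theta\le CH\sup_tp_t^{-1/2}$, so the last bound follows from H\"older's inequality.
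\end{proof}

With several active vertices, we shall always declare the vertices $1,\dots,k$ \emph{frozen} and take $1$ as the target. An active vertex which merges with a frozen one becomes this frozen vertex, and the others continue to grow. The process stops if a frozen vertex is lost.

\begin{prop}\label{prop:univ}
Consider either of the following situations:
\begin{enumerate}
\item one active vertex with positive limit size, and a target vertex which has positive limit size or degree two;
\item finitely many active and frozen vertices, all with positive limit sizes.
\end{enumerate}
For all but countably many $x$, the process of states stopped when it leaves $\cK_x$ is universal, for the Skorokhod topology. In particular $D(i,j)$ is universal when $y_iy_j>0$, and for $i\ne j$ its limit lies in $(0,\infty)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:moments}, in $\cK_x$ the active and frozen sizes have bounded drift and bounded rate of quadratic variation. The other sizes, their contribution to $s$, and $e$ are nonincreasing with bounded drift. The stopped processes are thus tight by Aldous' criterion, and the limits have no fixed discontinuity.

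Moreover the rate of jumps from $\cK_x$ to the complement of $\cK_{x'}$ tends to $0$ with $x'$. Indeed, pinches with $p'\le\eta$ have rate $O(\sqrt\eta)$ by~\eqref{eq:rho}. Those with $p'>\eta$ which divide $e$ by a large factor lose a positive proportion of the faces, so they have a small rate by Lemma~\ref{lem:rates}(3) and Lemma~\ref{lem:forest}. Up to a small error, the path stopped on leaving $\cK_x$ can therefore be read from its values at a fine enough set of sampling times, all these values lying in $\cK_{x'}$. It suffices to prove that such samples are universal.

In the first situation, let $\psi\ge0$ be continuous, equal to $1$ on $\cK_{x'}$, and supported in $\cK_{x'/2}$. Sample the process at rate $\mu\psi$, and let $\mu V_\mu$ be the subprobability kernel which gives the next sampled state. The kernel $V_0f=G(\psi f)$ is bounded and universal, by Proposition~\ref{prop:green} and Lemma~\ref{lem:urn}. We have $\|V_\mu\|\le1/\mu$, and the resolvent identity gives
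\[V_{\mu'}=\sum_{r\ge0}(\mu-\mu')^rV_\mu^{r+1}\qquad\text{whenever}\quad|\mu-\mu'|\,\|V_\mu\|<1.\]
Starting from $\mu=0$, we infer that $V_\mu$ is universal for every $\mu$, and we let $\mu\to\infty$. The claim on $D(i,j)$ then follows from Lemma~\ref{lem:tails} and the fact that $r_*$ is bounded on $\cK_x$.

In the second situation, we sample on a deterministic grid. Call \emph{collision} a step at which another active vertex or a frozen vertex is merged or lost. There is no collision during a time $t$ exactly when the balls of radius $t$ around the active vertices are disjoint, avoid the frozen vertices, and none of them separates another active or frozen vertex from the target. This event, and the resulting state, are the same if the balls are grown one after the other. The semigroup killed at the first collision is thus a composition of kernels which are universal by the first case and Lemma~\ref{lem:tails}. The jump kernel of collisions is bounded on $\cK_{x'}$, and it is universal by Lemma~\ref{lem:rates}(1--2) and Lemma~\ref{lem:forest}. Since each collision removes an active vertex or stops the process, we conclude by integrating over the times of the finitely many collisions.
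\end{proof}

We shall also need to start from a microscopic vertex. Fix $\delta,\mu>0$. A \emph{$\delta$-step} consists in growing one vertex, with target $1$, until either it merges with the target or a clock rings. The clock has rate $\lambda(p)$, where $\lambda$ is $0$ on $[0,\delta]$, equals $\mu$ on $[2\delta,\infty)$, and is linear in between.

\begin{cor}\label{cor:step}
If $y_1>0$, then the state after a $\delta$-step is universal, even if the initial size tends to $0$.
\end{cor}

\begin{proof}
Let $g$ be bounded and continuous, let $g'$ be its value just after a merge with the target, and let $\varphi$ be the mean of $g$ at the end of the step, as a function of the starting state. By Proposition~\ref{prop:univ} and Lemma~\ref{lem:tails}, $\varphi$ converges along convergent states with $p>0$. By the Markov property, $\varphi=G(r_*g'+\lambda(g-\varphi))$. The right side only involves $\varphi$ on $\{p\ge\delta\}$, and $h(p)r_*$ has a continuous limit up to $p=0$. It thus converges from any starting size, by Lemma~\ref{lem:urn}.
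\end{proof}

\section{Counting vertices along a geodesic}\label{sec:lln}

The next result is a quantitative law of large numbers, which is uniform over all degree sequences. The independence property in its proof was observed for Boltzmann maps by Kammerer~\cite{Kam24}.

\begin{prop}\label{prop:lln}
Consider a discrete state with $s\le1/c_0$ and two vertices of size at least $c_0$. Let $\gamma$ be the geodesic between them and $D$ its length. There is $C=C(c_0)$ such that every other vertex satisfies
\begin{equation}\label{eq:ongeo}
\P(j\in\gamma)\le Cy_j^{3/2}.
\end{equation}
Moreover, if $J$ is a set of other vertices with $S=\sum_{j\in J}y_j^{3/2}\ge1$, and $\cN$ is the number of those which lie on $\gamma$, then
\[\E\,|\cN-SD|\le C\big(S^{17/18}+|J|/\sigma\big).\]
\end{prop}

\begin{proof}
Take $e=1$ and grow the first vertex towards the second. At any time, $\gamma$ leaves the active vertex through exactly one half-edge. A vertex $j$ lies on $\gamma$ if and only if it is merged and, just after this merge, this half-edge is one of the $2\ell_j-1$ new ones. Condition on the whole history. The later steps occur at uniform positions, so by rotation invariance this half-edge is uniform, even given which later vertices lie on $\gamma$. The events $\{j\in\gamma\}$ are thus conditionally independent, each with probability the proportion of new half-edges.

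Multiplying this proportion by $r_j$ gives, in unscaled terms, $\kappa(\ell_j-\frac12)h(p+\ell_j-1)/h(\ell_j)$. After scaling this is at most $Cy_j^{3/2}/e$, which proves~\eqref{eq:ongeo} by Lemma~\ref{lem:tails}. More precisely it equals $(y_j^{3/2}\omega_j+O(1/\sigma))/e$, where $\omega_j=h(p+\ell_j-1)/h(p)\in[1-y_j/p,1]$. Let $\chi_j$ indicate that $j$ is still present, and set
\[\cA=\int_0^D\sum_{j\in J}y_j^{3/2}\omega_j\chi_j\,\frac{\dd t}{e_t}\le S\Theta.\]
The difference between $\cN$ and the sum of the proportions, and that between this sum and its compensator, both have second moment at most $CS$. Hence $\E|\cN-\cA|\le C(\sqrt S+|J|/\sigma)$. It remains to compare $\cA$ with $SD$, and we may assume that $S$ is large.

Call $j$ \emph{tiny} if $y_j\le1/S$. The other vertices contribute $O(\sqrt S)$ to $S$, and $O(S)$ to $\sum_jy_j$, whereas $\sum_jy_j\ge S^2/C$ by the Cauchy--Schwarz inequality. Let $w$ be the probability vector proportional to $y_j^{3/2}$ on the tiny vertices of $J$, and $w'$ the one proportional to $y_j$ on all tiny vertices. Their entries are $O(1/S)$. Let $x=S^{-1/6}$. As long as the process stays in $\cK_x$, we have $e_t=\sum w'_j\chi_j+O(1/S)$. Put $v=w-w'$ and $W=\sum v_j\chi_j$, so $W_0=0$. By Lemma~\ref{lem:moments}(1), the drift of $W^2$ equals
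\[-(2R-\varpi)W^2-2\kappa W\sum_jv_jy_j\chi_j+\sum_jv_j^2\chi_j(R-\varpi+\kappa y_j)\le\frac{C\kappa(1+p)}S\le\frac{Cr_*}{Sx}.\]
Since $\E\int r_*\dd t=1$, the probability that $|W|$ exceeds $x^2$ before leaving $\cK_x$ is at most $C/(Sx^5)=Cx$. Outside an event with probability $O(x)$, we thus have at all times $\sum w_j\chi_j=e_t(1+O(x))$, and $\omega_j=1+O(x)$ for tiny $j$. Then $|\cA-SD|\le CxS\Theta$. In any case $|\cA-SD|\le S\Theta$. H\"older's inequality and Lemma~\ref{lem:tails} yield $\E|\cA-SD|\le CSx^{1/3}$, as claimed.
\end{proof}

\section{Invariance principle in the dense case}\label{sec:dense}

Fix $k\ge2$ for the rest of the paper. Let $\xi$ be a state with $y_1,\dots,y_k>0$. Along discrete states which converge to $\xi$, the laws of $(D(i,j))_{i,j\le k}$ are tight. Let $\Delta(\xi)$ be the diameter, for the bounded Lipschitz distance, of the set of all their possible limit points. Theorem~\ref{thm:main} amounts to $\Delta=0$. Note that $\Delta$ depends neither on $e$ nor on the order of the labels larger than $k$. By a diagonal argument, it is upper semicontinuous.

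Let us call $\xi$ \emph{dense} if $\theta_0=0$ and $\sum_jy_j^{3/2}<\infty$.

\begin{prop}\label{prop:dense}
If $\xi$ is dense, then $\Delta(\xi)=0$.
\end{prop}

We take $e=1$. We shall compare an arbitrary approximating sequence with the \emph{reference sequence}, which consists of those integers $\lfloor\sigma y_j\rfloor$ which are at least $2$. For the latter, $E=o(\sigma^{3/2})$, so the unit of length tends to $0$. Throughout this section we grow the vertex $1$, and the growth continues in all the pieces.

\subsection{Edges between large vertices}

\begin{lem}\label{lem:macro}
Consider the reference sequence. Fix $t_0,\varepsilon>0$ and $i\ne j$ with $y_iy_j>0$. There is $x>0$ such that the following holds with probability at least $1-\varepsilon$ for large $\sigma$. For every edge between $i$ and $j$ which causes a pinch before time $t_0$, both resulting pieces have $e\ge x$; moreover, from the time $i$ is reached until this pinch, the piece which contains the edge has $p\ge x$.
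\end{lem}

\begin{proof}
\emph{Sizes.} Such an edge has length at most $2t_0$. By Lemma~\ref{lem:rates}(1), the mean number of edges between $i$ and $j$ with such a length is bounded. We may therefore bias the map by the choice of one of them. Contracting it produces a uniform map with exponential lengths, in which $i$ and $j$ form a single vertex $v$.

Let $c$ be a corner of $i$ adjacent to the edge, and $c'$ one of the next $\eta\sigma$ corners of $i$ on the same side. Suppose that they lie in different faces of the subgraph contracted up to and including the pinch. This subgraph consists of a tree of geodesics and of the pinching edges, so one of its fundamental cycles separates $c$ from $c'$. Hence, in the map with the vertex $v$, some simple cycle through $v$ with length at most $2t_0$ separates $c$ from $c'$. Let us bound the mean number of such cycles, working with unscaled sizes.

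At a vertex of size $p$, the probability that two given half-edges form a loop is $(\rho(q)+\rho(p-1-q))/(4p)$, where $b=0$ and $2q$ half-edges lie between them. By~\eqref{eq:rho}, if their cyclic distance is at least $z$, this is at most
\begin{equation}\label{eq:loop}
\frac C{Ez^{3/2}}\Big(p+\sum_m\frac{\ell_m^2}{z+\ell_m}\Big).
\end{equation}
Fix the two half-edges of the cycle at $v$, at cyclic distance $z$, and its other vertices $j_1,\dots,j_r$. Reveal and contract its edges in turn, and let $p_0,\dots,p_r$ be the successive sizes of $v$. By Lemma~\ref{lem:rates}(1), the $m$-th edge leads to $j_m$ with probability
\[\frac{p_mh(p_m)}{p_{m-1}h(p_{m-1})}\cdot\frac1{2h(\ell_{j_m})(E-m)},\]
and there are then $2\ell_{j_m}-1$ ways to leave $j_m$. The first factors telescope, we have $p_r\le C(r+1)\sigma$ and $r\le E/2$, and the last edge is controlled by~\eqref{eq:loop}. The probability that $r+1$ exponential lengths sum to less than $t$ is at most $t^{r+1}/(r+1)!$. Finally, at most $2\min\{z,\eta\sigma\}$ pairs of half-edges at distance $z$ separate $c$ from $c'$. After scaling, the mean number of cycles is at most
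\[C\sum_{r\ge0}\frac{(r+1)^{3/2}}{(r+1)!}\Big(Ct_0\sum_my_m^{3/2}\Big)^r\int_0^C\frac{\min\{z,\eta\}}{z^{3/2}}\Big(1+\sum_m\frac{y_m^2}{z+y_m}\Big)\dd z.\]
Since $\int_0^\infty z^{-1/2}y^2(z+y)^{-1}\dd z=\pi y^{3/2}$, this tends to $0$ with $\eta$ by dominated convergence.

By Markov's inequality, with high probability at least half of the corners $c'$ lie in the same piece as $c$. Only $o(\sigma)$ edges at $i$ are shorter than $2t_0$, because the unit of length tends to $0$. Thus both pieces have size at least $\eta'=\eta/5$, and so do their ancestors since the time $i$ was reached.

\emph{Volumes.} Let us count the pinches, in all the pieces, which create two sizes at least $\eta'$ and a piece with $e\le x$. Choose a uniform face as the target. It falls in a given piece with probability at least a constant times the value of $e$ in this piece. In a pinch, let $f$ and $f'$ denote the lost and the kept proportions of the edges, and let $\E_\bullet$ refer to the weighted law of Lemma~\ref{lem:rates}(3). The mean number of these pinches is at most $C\,G\phi$, where
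\[\phi=\frac{p^{3/2}}e\sup_{q,p'\ge\eta'}\E_\bullet\bigg[\frac{\ind{ef'\le x}}{f\,ef'}\bigg]\le Cx\,\frac{(1+p)^5}{e^3}\ind{p\ge\eta'},\]
by Lemma~\ref{lem:forest} and H\"older's inequality. By Proposition~\ref{prop:green} and~\eqref{eq:mom}, we have $G\phi\le Cx$.
\end{proof}

\subsection{A universal upper bound on the distances}

The construction below joins geodesics towards the vertex $1$ by shortcuts, as in the conjecture of~\cite{Kam24}. The conclusion, in which an inequality and an identity in law force an equality, follows Le~Gall's re-rooting trick~\cite{LG13}.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Fix $N\ge k$ such that $y_1,\dots,y_N>0$. Add $r$ tagged vertices of degree two, as Lemma~\ref{lem:two} allows. Follow only the pieces which contain a tag, each until it leaves $\cK_x$, and up to time $t_0$. The rate of losing a given tag in a pinch with $q\le\eta$ is $O(\sqrt\eta)$. Thus, by Proposition~\ref{prop:univ}, Lemma~\ref{lem:forest}, and induction on $r$, the family of the states of the followed pieces is universal.

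Let $t_i$ be the time at which $i\le N$ is reached. Give each active half-edge a \emph{colour}, namely the last vertex of $\{1,\dots,N\}$ on its geodesic from $1$. We build a weighted graph on $\{1,\dots,N\}$ from two kinds of steps of the followed pieces.
\begin{itemize}
\item If $j\le N$ is reached through a half-edge of colour $i$, we draw an edge $ij$ of length $t_j-t_i$.
\item If a pinch at time $t$ separates two tags and joins half-edges of colours $i$ and $j$, we draw an edge $ij$ of length $2t-t_i-t_j$.
\end{itemize}
Let $D^\dagger\in[0,\infty]$ be the distance in this graph. Each edge represents a path of the map, so $D\le D^\dagger$.

\emph{The array $D^\dagger$ is universal.} Only the colours at these at most $N+r$ steps remain to be controlled. Let $N_\eta$ be the number of steps which change $p$ by more than $\eta$, and $Q_\eta$ the sum of the squared changes over the other steps. Since $\theta_0=0$, Lemma~\ref{lem:rates} gives
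\[\limsup\,\eta\,\E[N_\eta]\le C\sqrt\eta+C\sum_jy_j^{3/2}\frac{\sqrt{\eta y_j}}{\eta+y_j},\qquad\limsup\,\E[Q_\eta]\le C\eta\Big(1+\sum_jy_j^{3/2}\Big).\]
The first bound tends to $0$ with $\eta$. Hence $(N_\eta+r)Q_\eta\to0$ in probability when first $\sigma\to\infty$ and then $\eta\to0$.

The colours form arcs around the active vertex, bounded by at most $2N$ corners. Record the relative positions in $[0,1]$ of these corners from a reference corner, and condition on the history. Each step inserts or collapses an arc at an independent uniform place. It acts on the positions by a nondecreasing random map, which preserves their mean by rotation invariance, and moves them by at most a constant times the change in $p$.

Compare the true positions with those obtained by applying only the $N_\eta$ large steps, at the same places. By monotonicity and conservation of the mean, a common step does not increase the expected gap between the two versions of a corner, up to a rounding error $O(1/\sigma)$. Between two common steps, the true position makes a martingale increment. By the Cauchy--Schwarz inequality, the expected gap is at most $C\sqrt{(N_\eta+r)Q_\eta}+o(1)$. Since the recorded steps occur at uniform places, their colours agree in the two versions with high probability. In the second version, and for all but countably many $\eta$, these colours are almost surely continuous functions of finitely many jumps and uniform variables. This proves our claim.

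\emph{For the reference sequence, $D^\dagger=D$ on $\{1,\dots,k\}$ with high probability.} By~\eqref{eq:ongeo}, we can choose $N$ so that with high probability the geodesics between these vertices only visit $\{1,\dots,N\}$. We then choose $t_0$ so that all these vertices are reached, and all the edges of these geodesics are contracted, by time $t_0$. Each such edge causes either a merge with some $j\le N$ or a pinch. By Lemma~\ref{lem:tails} with target $j$ and by Lemma~\ref{lem:macro}, the pieces involved have $e$ bounded below, and their ancestors have $p$ bounded below.

The tags lie on uniform random edges, which with high probability are too long to be contracted by time $t_0$, so they do not affect the growth. If $r$ is large, every piece involved contains a tag. The sizes of the followed pieces are bounded in probability, since their drift is at most $C\sqrt p/e$. For small $x$, every edge of the geodesics is thus recorded, with its true length.

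\emph{Conclusion.} Let $\varphi(z)=z/(1+z)$ and $\varepsilon>0$. We have chosen the parameters so that, for the reference sequence, $\lim\E[\varphi(D^\dagger(i,j))-\varphi(D(i,j))]\le\varepsilon$ for all $i,j\le k$. Both $D^\dagger(i,j)$ and $D(i,j)$ are universal, so the same bound holds for every approximating sequence. Since $D\le D^\dagger$, the array $D$ is arbitrarily close in probability to a universal array.
\end{proof}

\section{Invariance principle for general degrees}\label{sec:general}

\subsection{The flow}

For a state $\xi$ and $\delta>0$, let us define
\[M(\delta)=\sum_{j>k}y_j^{3/2}\ind{y_j\ge\delta}\qquad\text{and}\qquad m(\delta)=\theta_0^2+\sum_{j>k}y_j^2\ind{y_j<\delta}.\]

\begin{prop}\label{prop:flow}
For all $c_0,\varepsilon>0$ there is $M_*$ such that the following holds. If $s\le2$, if $y_1,\dots,y_k\ge c_0$, and if for some $\delta>0$,
\begin{equation}\label{eq:flowhyp}
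M(\delta)\ge M_*\qquad\text{and}\qquad m(\delta)\le\sqrt\delta\,M(\delta)^{21/20},
\end{equation}
then $\Delta(\xi)\le\varepsilon$.
\end{prop}

\begin{proof}
Take $e=1$ and $M_0=M(\delta)$. Freeze the vertices $1,\dots,k$ and activate those $j>k$ whose limit size is at least $\delta$. There are at most $M_0\delta^{-3/2}$ of them. The remaining vertices are called \emph{passive}. At any time, let $M$ be the sum of $p^{3/2}$ over the active vertices and let $m$ be the contribution of the passive ones to $s$. Define
\[u_t=\exp\Big(\int_0^t\frac Me\Big),\qquad S=\frac M{u^{3/2}},\qquad\dd\tau=\frac{u^{3/2}}e\,\dd t,\qquad\text{so that}\quad\dd\log u=S\,\dd\tau.\]
Here $u\sigma$ is the natural unit of size at time $t$, and $\tau$ is the corresponding time. We choose a large constant $L$, then a large $K$, and finally $M_*$. Let $T$ be the first time at which either $S\le K$, which we call a \emph{success}, or one of the following conditions fails:
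\begin{gather}
\frac{y_i}{y_i(0)\,u}\in[\tfrac12,2]\ \text{ for }i\le k,\qquad e\sqrt u\in[\tfrac12,2],\qquad M\ge\tfrac12M_0u^{-1/8},\qquad\tau\le1,\label{eq:reg1}\\
s\le Lu^2,\qquad m\le L\sqrt\delta\,M_0^{21/20}u^{-1/2}.\label{eq:reg2}
\end{gather}
A time at which both happen counts as a failure. Below, $C$ and $O(\cdot)$ only depend on $k$, $c_0$, and $L$. We omit the errors which vanish as $\sigma\to\infty$ for fixed $\xi$ and $\delta$; they are uniform before $T$, since $S$ and $u$ are then bounded in terms of the initial number of active vertices.

\medskip\noindent\emph{Step 1: drifts.} Let $\cL X$ and $\Gamma X$ denote the drift of $X$ and the rate of its squared jumps, with respect to $\tau$. We claim that before $T$, for $i\le k$,
\begin{gather}
\cL y_i=(S+O(1))y_i,\quad\cL e=-(\tfrac12S+O(1))e,\quad\cL s\le(2S+C)s,\quad\cL m\le-\tfrac12Sm,\label{eq:dr1}\\
-(\tfrac18S+C)M\le\cL M\le(\tfrac98+Cg)SM,\qquad\text{where }g=\frac m{M^2}\sum_{\text{active}}\big(p+\sqrt{p\delta}\big),\label{eq:dr2}\\
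\Gamma X\le CX^2\qquad\text{for }X\in\{y_i,e,M\}.\label{eq:dr3}
\end{gather}
Note first that, by H\"older's inequality and~\eqref{eq:reg1}--\eqref{eq:reg2},
\begin{equation}\label{eq:g}
g\le\frac m{\sqrt\delta}\big(M_0^{1/3}M^{-4/3}+M_0^{2/3}M^{-5/3}\big)\le CM_0^{1/20}u^{-1/4}.
\end{equation}

The claims are invariant under a change of units, so we check them in the units where $u=e=1$, in which $\delta$ stands for $\delta/u$. Then $M=S\ge1$, $s\le L$, and the frozen sizes are of order $1$. Summing over the active vertices, we have $\sum\varpi=O(\sum p^{5/2})=O(1)$ and $\sum R=S/2+O(1)$.

A frozen vertex of size $y$ gains $p$ at rate $y\sqrt p\sqrt{1+p/y}$, and it is lost at rate $O(\sum p^{5/2})$ by Lemma~\ref{lem:rates}(2). This gives the claims on $y_i$. The drifts of $e$ and $m$ are read from Lemma~\ref{lem:moments}. By the same lemma, an active vertex $p$ and another vertex $y$ contribute to $\cL s$ the amount
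\[2p\cdot\sqrt p\,y^2+\sqrt p\,y^2(p/2+y)-y^2\big(\sqrt p\,(p/2+y)+\varpi\big)\le2p^{3/2}y^2,\]
where $y^2$ stands for the contribution of this vertex to $s$. The target contributes at most $2p^{3/2}b^2\sqrt{1+p/b}$. This proves~\eqref{eq:dr1}. A pinch removes $q+1+\ell(B)$ edges, so Lemma~\ref{lem:moments} gives $\Gamma e\le C\sum\varpi+CS/(\sum_jy_j)^2$. This is bounded since $\sum_jy_j\ge S^2/C$.

Let us turn to $M$. The terms $\varpi$ contribute $-O(M)$. An ordered pair of active vertices, of which $p$ is the one making the step, contributes in addition
\[\Psi(p,y)=\int\big((p+z)^{3/2}-p^{3/2}\big)\nu_y(\dd z)-y^{3/2}\sqrt p\,(p/2+y).\]
Without the negative jumps of $\nu_y$, this expression equals
\[\tfrac32(py)^{3/2}-p^2\sqrt y\,\big(\sqrt{p+y}-\sqrt p\big)\in\big[(py)^{3/2},\tfrac32(py)^{3/2}\big].\]
The negative jumps have first moment $-\sqrt p\,y\,(\sqrt{y(p+y)}-y)\ge-\sqrt p\,y\min\{\sqrt{py},p/2\}$. By convexity, their contribution lies between $0$ and $\frac32\sqrt p$ times this moment. Furthermore $(p+z)^{3/2}\le p^{3/2}+\frac32\sqrt p\,z+z^2/(2\sqrt p)$, so the two moments of $\nu_y$ give, with $t=\sqrt{y/p}$,
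\[\Psi(p,y)\le(py)^{3/2}\big(\tfrac12t^3-t^2+\tfrac74t-\tfrac12\big).\]
This polynomial is increasing and equals $3/4$ at $t=1$. Altogether,
\[\frac{\Psi(p,y)}{(py)^{3/2}}\in\big[-\tfrac12,\tfrac34\big]\ \text{ if }y\le p,\qquad\frac{\Psi(p,y)}{(py)^{3/2}}\in\big[\tfrac14,\tfrac32\big]\ \text{ if }p\le y.\]
The sum over all ordered pairs thus lies between $-M^2/8$ and $9M^2/8$.

A passive vertex $y\le\delta$ contributes only the integral in $\Psi(p,y)$. This is nonnegative by convexity, at most $Cpy^2$ if $y\le p$, and at most $C\sqrt p\,y^{5/2}$ otherwise. The total is at most $CgM^2$. A frozen vertex absorbs $p$ at rate $O(\sqrt p)$, and the associated negative jumps have first moment $O(p^{3/2})$. It thus contributes between $-Cp^2$ and $0$. This proves~\eqref{eq:dr2}.

It remains to bound $\Gamma M$. Merges of two active vertices $y\le p$ contribute $O(p^2y^{5/2})$ and merges with a frozen vertex $O(p^2)$, which both sum to $O(1)$. Pinches contribute $O(\sum p^{5/2}+\sum R+M^2\sum\varpi)=O(M^2)$. Merges with a passive vertex contribute $O(p^2y^{5/2}+\sqrt p\,y^4)$, which sums to $O(1+\delta^{3/2}gM^2)$. Finally $\delta^{3/2}g\le C$, by~\eqref{eq:g} and since $M_0\le2/\sqrt\delta$ in the initial units. This proves~\eqref{eq:dr3}.

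\medskip\noindent\emph{Step 2: success is likely and comes quickly.} As long as $u\le M_0^{1/4}$, the conditions~\eqref{eq:reg1} give $S\ge\frac12M_0u^{-13/8}\ge M_0^{1/2}$. This first period therefore contributes at most $M_0^{-1/36}\log M_0$ to $\int S^{17/18}\dd\tau=\int S^{-1/18}\dd\log u$. Afterwards $Cg\le1/8$, by~\eqref{eq:g} and for $M_*$ large, so
\[\cL S\le\big(\tfrac54-\tfrac32\big)S^2=-\tfrac14S^2.\]
Apply this to the concave increasing function which equals $-S^{-1/18}$ on $[K,\infty)$ and is extended by its tangent on $[0,K]$. It takes values in $[-2K^{-1/18},0]$, and we obtain, for $M_*$ large,
\begin{equation}\label{eq:budget}
\E\int_0^TS^{17/18}\dd\tau\le200\,K^{-1/18},\qquad\text{and so}\qquad\E[\tau_T]\le200/K.
\end{equation}
By~\eqref{eq:dr1} and~\eqref{eq:dr3}, the processes $X=y_i/u$ and $X=e\sqrt u$ satisfy $\cL X=O(X)$ and $\Gamma X=O(X^2)$. So does the martingale $M\exp(-\int\cL M/M\,\dd\tau)$. By Doob's inequality and the lower bound in~\eqref{eq:dr2}, the conditions~\eqref{eq:reg1} fail at time $T$ with probability $O(1/K)$. Since $su^{-2}\exp(-C\tau)$ and $m\sqrt u$ are supermartingales, the conditions~\eqref{eq:reg2} fail with probability at most $10/L+O(1/K)$.

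\medskip\noindent\emph{Step 3: distances.} Let $d_t$ be the current distance between two frozen vertices, in the initial unit. It is continuous, since contracting an edge of length zero or removing a piece attached at a single vertex does not affect it. Its derivative is $-2\cN_t$, where $\cN_t$ is the number of active vertices on the geodesic. This is a variant of the relation of Hammersley \& Welsh~\cite{HW65} between passage times and numbers of steps. In the current units the distance is $D_t=d_tu^{3/2}/e$, and
\[\dd(u^2d_t)=2e\sqrt u\,(SD_t-\cN_t)\,\dd\tau.\]
Given the history, the current map is uniform with exponential lengths. Proposition~\ref{prop:lln} and~\eqref{eq:budget} therefore give
\begin{equation}\label{eq:dist}
\E\big[\,|e_T\sqrt{u_T}\,D_T-D_0|\,;\ \text{success}\big]\le CK^{-1/18}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Before $T$, the active sizes are bounded above and $e$ is bounded below, by constants which depend on $\delta$. By Lemma~\ref{lem:moments}(3), the inverse active sizes are bounded in probability. Proposition~\ref{prop:univ} thus applies. After replacing $K$ by a suitable value in $[K,2K]$, the first passage of $S$ below $K$ is almost surely a continuous functional of the limit process. For any two approximating sequences, we can then couple the flows so that, outside an event whose probability is at most $20/L+O(1/K)$, both succeed and the pairs formed by $e_T\sqrt{u_T}$ and by the final state in its current units have the same limit.

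By~\eqref{eq:dist}, it follows that
\[\Delta(\xi)\le40/L+CK^{-1/18}+2\sup\Delta(\xi'),\]
where $\xi'$ ranges over the possible limits of the final state. In such a state we have $s\le L$ and $y_1,\dots,y_k\ge c_0/2$, and the active sizes satisfy $\sum p^{3/2}\le2K$. The passive vertices contribute at most $2/u_T^2$ to $s$, where $u_T^{13/8}\ge M_*/(4K)$. Once the labels larger than $k$ are sorted, these states form a relatively compact family, and as $M_*\to\infty$ they accumulate only at dense states. By Proposition~\ref{prop:dense} and upper semicontinuity, the supremum tends to $0$.
\end{proof}

\subsection{Distances between large vertices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:two}, it suffices to prove that $\Delta(\xi)=0$ for the state $\xi=(1,1,\bt)$, whenever $\theta_k>0$. The dense case is Proposition~\ref{prop:dense}, and two cases remain.

\medskip\noindent\emph{The case $\theta_0=0$ and $\sum_j\theta_j^{3/2}=\infty$.} Here $M(\delta)\to\infty$ as $\delta\to0$. By Proposition~\ref{prop:flow}, it is enough that the second inequality in~\eqref{eq:flowhyp} holds for arbitrarily small $\delta$. Suppose otherwise, and consider
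\[F=M(\delta)+\delta^{-1/2}m(\delta)=\sum_{j>k}\min\{\theta_j^{3/2},\delta^{-1/2}\theta_j^2\}\]
as a function of $t=\log(1/\delta)$. Then $F\to\infty$ and $(\log F)'=\frac12-\frac{M(\delta)}{2F}\ge\frac12-F^{-1/21}$ for large $t$. Hence $F$ grows exponentially, the correction $F^{-1/21}$ is integrable, and $\sqrt\delta F$ is bounded below. But $\sqrt\delta F\to0$ by dominated convergence, a contradiction.

\medskip\noindent\emph{The case $\theta_0>0$.} There may be too few large vertices, so we first create some. Perform $N=\lfloor\delta^{-1.99}\rfloor$ successive $\delta$-steps, each from a vertex with the smallest size. If one of the vertices $1,\dots,k$ is merged during a step, the grown vertex takes its label. By Corollary~\ref{cor:step}, the final state is universal. We let $\sigma\to\infty$, then $\mu\to\infty$, then $\delta\to0$. The part of a step which follows the first time when $p\ge2\delta$ then has a vanishing effect, and we neglect it.

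As long as $e$, $y_1$, $s$, and $\theta_0^2$ stay within a factor $2$ of their initial values, Proposition~\ref{prop:green} and~\eqref{eq:pstar} show that, in each step,
\[\E\int\sqrt{p_t}\,\ind{p_t\le2\delta}\dd t\le C\,\P(p^*\le2\delta)\le C\,\P(T_*\le C\delta)\le C\delta.\]
We combine this with Lemma~\ref{lem:moments}. In each step, the mean decrease of $e$ is $O(\delta^2)$. A vertex with $y_j<2\delta$ disappears with probability $O(\delta^2)$. A larger one is lost with probability $O(\delta^2)$ and merged with probability $O(\delta y_j)$; in the latter case the step ends and $y_j^2$ increases by $O(\delta y_j)$. If no such merge occurs, the step creates a vertex with size in $[\delta,4\delta]$.

Each step thus changes $e$, $\theta_0^2$, and the sequence $(y_j^2)_j\in\ell^1$ by $O(\delta^2)$ in mean. Since $N\delta^2\to0$, the final state $\xi_\delta$ converges to $\xi$ in probability, and with high probability none of the vertices $1,\dots,k$ is lost. Moreover the mean number of vertices of size at least $\delta$ which are merged or lost in one step is at most
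\[C\delta\sum_jy_j\ind{y_j\ge\delta}\le C\delta\sum_j\theta_j\ind{\theta_j\ge\delta}+CN\delta^2\longrightarrow0.\]
With high probability, $\xi_\delta$ therefore has at least $N/2$ vertices of size at least $\delta$. Then $M(\delta)\ge\delta^{-0.49}/3$, and~\eqref{eq:flowhyp} holds for small $\delta$. Hence $\E[\Delta(\xi_\delta)]\to0$.

Finally the steps can only decrease distances. By Proposition~\ref{prop:univ}, the limit law of each single distance is continuous in the state, so it is asymptotically the same before and after the steps. The distances between $1,\dots,k$ thus change by an amount which tends to $0$ in probability, and $\Delta(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Apply Proposition~\ref{prop:green} with $f=1$ and Lemma~\ref{lem:urn}. The variables $D\le\Theta$ are uniformly integrable by Lemma~\ref{lem:tails}. So are the variables $(p^*)^{-1/2}$, since $p^*\ge p-I_0/\sigma$ and the latter has a bounded moment of order $-3/4$.
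\end{proof}

\subsection{Distances between small vertices}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $v_1,\dots,v_r$ be the extra labels, which we tag. Let us first bound the time that the growth from one of them, with target $1$, spends below size $2\delta$. Draw the tokens at uniform times as in Lemma~\ref{lem:urn}. For $t\le1$, the urn stops before time $t$ with probability at most $Ct$. Otherwise $p^*$ is at least the sum $X_t$ of $(\ell_j-1-I_j)/\sigma$ over the colours seen by time $t$. The colours contribute independently, and $I_j\le(\ell_j-1)/2$ with probability at least $1/2$. By~\eqref{eq:dilute}, for small $x\ge1/\sigma$,
\[\E\big[\exp(-X_t/x)\big]\le\exp\Big(-c't\sum_{j\in A}\frac{\ell_j}\sigma\min\Big\{1,\frac{\ell_j-1}{x\sigma}\Big\}\Big)\le\exp\big(-c''tx^{\beta-1}\big).\]
Choosing $t$ to be a large multiple of $x^{1-\beta}\log(1/x)$ yields $\P(p^*\le x)\le Cx^{1-\beta}\log(1/x)$. By Proposition~\ref{prop:green}, the mean time spent below size $2\delta$ is thus at most $C\delta^{1/2-\beta}\log(1/\delta)$.

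Now perform successively a $4^{-i}\delta$-step from $v_i$, for $i=1,\dots,r$, with $\mu$ large. The growth from $v_i$ agrees with that in the original map until it meets an earlier ball. At this point the step either ends or has a clock running at rate $\mu$. The sum of the radii is therefore small in probability, and the distances change by at most twice this sum.

By Lemma~\ref{lem:moments}, below size $2\delta$ a given vertex is lost, or a given tag is merged, at rate $O(\delta\sqrt p/e)$, and $G(\sqrt p/e)$ is bounded by~\eqref{eq:mom}. With high probability, none of the vertices under consideration is thus lost, and each is represented at the end by a vertex with positive limit size. The final state is universal by Corollary~\ref{cor:step}. We apply Theorem~\ref{thm:main} conditionally on this state, and let $\mu\to\infty$ and $\delta\to0$. Finally~\eqref{eq:dilute} forces the number of vertices to tend to infinity, so uniform random vertices are distinct and have degree $o(\sigma_n)$ with high probability.
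\end{proof}

\end{document}
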